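\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tp}{\tilde{\mathbf{p}}}
\newcommand{\Hb}{\overline{H}}

\title{\bf The Hopfological Bar Resolution as a Free Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Qi's bar resolution theorem for module algebras
over a finite dimensional Hopf algebra. The resolution is a single
extension of scalars, to the algebra obtained by freely adjoining an
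element on which the integral takes the value $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

A DG algebra is acyclic exactly when the equation $dx=1$ has a solution in
it. Drinfeld noticed that the bar complex comes from solving this equation
freely. If one adjoins to an algebra $A$ a noncommuting variable $x$ of
degree $-1$ and sets $dx=1$, then the Leibniz rule on the words
$a_0xa_1\cdots xa_n$ is the bar differential, and multiplication by $x$ is
a contracting homotopy. An account can be found in Ginzburg's lectures
\cite[Section 4]{Gi}; the same device underlies the DG quotient \cite{Dr}.

In Khovanov's hopfological algebra \cite{Kh}, the role of the differential
is played by a finite dimensional Hopf algebra $H$ acting on $A$. Qi
\cite{Qi} built the theory of the resulting derived categories on the model
of Keller's \cite{Ke}. His central result is the bar resolution theorem
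\cite[Theorem 6.6]{Qi}, which embeds every $A\#H$-module functorially in an
acyclic one, with a quotient filtered by modules of the form $A\ot V$. His
results on compact objects, derived functors and Morita equivalence depend
on it. The proof consists of two inductions. The first lifts the
differentials of the simplicial bar complex to a tower of hopfological
cones, and the second follows an $H$-module decomposition up the tower to
show that the union is acyclic.

Several authors have since returned to these foundations. Ohara adapted the
inductive construction to comodule algebras \cite[Proposition 3.6]{Oh2},
and used Qi's resolution as an input in constructing a model structure
\cite{Oh1}. Ohara and Tamaki \cite{OT} worked with cotorsion pairs, for a
different class of weak equivalences, while G\'omez, Jasso and Nielsen
\cite{GJN} placed the subject within the theory of modules in monoidal
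model categories and $\infty$-categories. The general existence theorems of
those theories provide a second route to resolutions. It runs through the
small object argument, in which cells are attached recursively for all
lifting problems and acyclicity is obtained by a smallness argument in the
limit.

In this note we show that neither recursion is needed. If $\Lambda$ is a
left integral of $H$, the counterpart of $dx=1$ is $\Lambda\cdot x=1$. We
solve it freely, by adjoining to $A$ symbols $[h]=h\cdot x$, linear in
$h\in H$, and put
\[
R=A\langle H\rangle/([\Lambda]-1),\qquad \ba M=R\ot_AM .
\]
The relation $[\Lambda]=1$ exhibits $\ba M$ as a retract of the free
$H$-module $H\ot\ba M$, and word length gives the filtration. That is the
entire proof. It involves no cones, simplicial identities or limit
arguments, and all it asks of $H$ is the integral and the two-line Lemma
\ref{lemma-free}. In particular, $H$ need not be commutative or
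cocommutative.

Besides Drinfeld's construction, we borrow three ideas. That an element of
trace one forces projectivity is classical in Hopf algebra theory; see Doi
\cite{Do} and Cohen--Fischman \cite{CF}. Qi himself uses such an element to
decide when a derived category vanishes \cite[Corollary 8.19]{Qi}.
Universal rings with elements of trace one occur, for finite groups, in the
work of Aljadeff--Kassel \cite{AK} and, in commutative form, of
Fleischmann--Woodcock \cite{FW}. Lastly, the pushout in Corollary
\ref{cor-replacement} is Salce's \cite{Sa}. What is new here, to our
knowledge, is the use of the universal trace one extension of $A$ to prove
Qi's theorem.

Section 2 fixes conventions. In Section 3 we state the theorem, deduce the
existence of functorial cofibrant replacements, give the proof, and write
out the algebra $R$ in the DG, $n$-DG and $p$-DG cases. No result of
\cite{Qi} is assumed.

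\section{Module categories}

This section recalls the objects involved, in the notation of \cite{Qi}.
Modules are left modules, of any dimension, and $\ot$ is taken over the
ground field $\Bbbk$.

\subsection{The base category}

Let $H$ be a finite dimensional Hopf algebra over $\Bbbk$, with counit
$\epsilon$, antipode $S$ and comultiplication
$h\mapsto h_{(1)}\ot h_{(2)}$. By Larson--Sweedler \cite{LS} there is a
nonzero $\Lambda\in H$ with
\[
h\Lambda=\epsilon(h)\Lambda\qquad\text{for all }h\in H.
\]
We fix one, and write $\Hb$ for the $H$-module $H/\Bbbk\Lambda$. Tensor
products of $H$-modules always carry the diagonal action. The following
fact is standard.

\begin{lemma}\label{lemma-free}
For every $H$-module $V$, the $H$-module $H\ot V$ is free.
\end{lemma}

\begin{proof}
Let $V_0$ be $V$ with the trivial action. The map $H\ot V_0\to H\ot V$,
$h\ot v\mapsto h_{(1)}\ot h_{(2)}v$, is $H$-linear, with inverse
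$h\ot v\mapsto h_{(1)}\ot S(h_{(2)})v$.
\end{proof}

\subsection{Hopfological modules}

Let $A$ be an $H$-module algebra, that is, an algebra with an $H$-action
for which the product and the unit are $H$-linear. Put $B=A\#H$. A
$B$-module is the same thing as an $H$-module $M$ with an $A$-module
structure whose action map $A\ot M\to M$ is $H$-linear. For example, if $V$
is an $H$-module, then $A\ot V$ is a $B$-module, with $A$ acting on the
first factor.

A $B$-module is \emph{acyclic} if it is zero in the stable category of
$H$-modules, which means that it is projective over $H$. A map of
$B$-modules is a \emph{quasi-isomorphism} if it becomes invertible in that
category.

Two more standard facts will be used for Corollary \ref{cor-replacement},
though not for the theorem. Since $H$ is a Frobenius algebra \cite{LS}, its
projective and injective modules coincide. Short exact sequences of
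$H$-modules give distinguished triangles in the stable category
\cite[Chapter I.2]{Ha}, so a surjection of $B$-modules is a
quasi-isomorphism if and only if its kernel is acyclic.

\section{Cofibrant modules}

We keep $H$, $A$ and $B$ as above. After recalling property (P), we state
the theorem and its main consequence. The proof, in Section
\ref{sec-proof}, can be read directly after the statement.

\subsection{Property (P)}

\begin{defn}\label{def-P}
A $B$-module $P$ has \emph{property (P)} if it has $B$-submodules
$0=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that
\begin{enumerate}
\item[(P1)] $P=\bigcup_rF_r$;
\item[(P2)] every inclusion $F_{r-1}\subset F_r$ splits over $A$;
\item[(P3)] $F_r/F_{r-1}\cong A\ot V_r$ as $B$-modules, for some
$H$-modules $V_r$.
\end{enumerate}
It is \emph{cofibrant} if every $B$-module map $P\to Y$ lifts along every
surjective quasi-isomorphism $X\to Y$.
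\end{defn}

\begin{rmk}
Condition (P2) follows from (P3), since $A\ot V_r$ is free over $A$.
Definition 6.3 of \cite{Qi} also admits modules that are only homotopy
equivalent to such a $P$; we will not need this freedom. It states (P3)
both in the form above and with $V_r$ a direct sum of indecomposables. To
reach the second form, refine each step by the finite chain $A\ot J^iV_r$,
where $J$ is the nilpotent Jacobson radical of $H$. The modules
$J^iV_r/J^{i+1}V_r$ are then even semisimple.
\end{rmk}

The next lemma is \cite[Corollary 6.5]{Qi}. We include the usual argument
so that Corollary \ref{cor-replacement} is proved in full.

\begin{lemma}\label{lemma-cofibrant}
A module $P$ with property (P) is cofibrant.
\end{lemma}

\begin{proof}
By passing to $E=X\times_YP$, it suffices to split a surjection $E\to P$
whose kernel $K$ is acyclic. Let $E_r$ be the preimage of $F_r$. We choose
$B$-submodules $0=C_{-1}\subset C_0\subset\cdots$ with $E_r=K\oplus C_r$;
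their union is then a complement to $K$ in $E$. Given $C_{r-1}$, the
sequence
\[
0\lra K\lra E_r/C_{r-1}\lra A\ot V_r\lra 0
\]
has an $H$-linear section $s$, because $K$ is injective over $H$. Then
$a\ot v\mapsto a\,s(1\ot v)$ is a $B$-linear section, and we take for $C_r$
the preimage of its image in $E_r$.
\end{proof}

\subsection{The bar resolution}

\begin{thm}[{Qi \cite[Theorem 6.6]{Qi}}]\label{thm-bar}
Let $H$ be a finite dimensional (graded) Hopf algebra, $A$ an $H$-module
algebra, and $B=A\#H$. Every (graded) $B$-module $M$ fits into an exact
sequence of (graded) $B$-modules
\[
0\lra M\lra\ba M\lra\tp M\lra 0,
\]
functorial in $M$ and split over $A$, in which $\ba M$ is acyclic and
$\tp M$ has property (P).
\end{thm}

The theorem is applied in \cite{Qi} through the following consequence
(compare \cite[Corollary 6.7]{Qi}, where a shift of $\tp M$ is used in
place of our pushout).

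\begin{cor}\label{cor-replacement}
For every $B$-module $M$ there is a surjective quasi-isomorphism
$\bp M\to M$, functorial in $M$, such that $\bp M$ has property (P) and is
cofibrant.
\end{cor}

\begin{proof}
Let $K$ be the kernel of the action map $A\ot M\to M$, which is a
surjection of $B$-modules. Define $\bp M$ as the pushout of the inclusions
$K\to A\ot M$ and $K\to\ba K$. It is functorial in $M$ and fits into exact
sequences
\[
0\to\ba K\to\bp M\to M\to 0,\qquad
0\to A\ot M\to\bp M\to\tp K\to 0 .
\]
By the first, $\bp M\to M$ is a surjective quasi-isomorphism. By the
second, $\bp M$ has property (P), and Lemma \ref{lemma-cofibrant} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bar}}\label{sec-proof}

\paragraph{Construction.}
Consider the free product of $A$ with the tensor algebra of the vector
space $H$,
\[
A\langle H\rangle=\bigoplus_{n\geq0}(A\ot H)^{\ot n}\ot A .
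\]
We write its pure tensors as words $a_0[h_1]a_1\cdots[h_n]a_n$, omitting
the letters $a_i=1$. Words are multiplied by concatenating them and
multiplying the two adjacent letters in $A$. Thus the product has the form
$\Id\ot m_A\ot\Id$, where $m_A$ is the product of $A$, and the diagonal
action makes $A\langle H\rangle$ an $H$-module algebra. Note that
$g\cdot[h]=[gh]$ for $g,h\in H$. The element $z=[\Lambda]-1$ therefore
satisfies $g\cdot z=\epsilon(g)z$, so the two-sided ideal $(z)$ is
$H$-stable, and
\[
R:=A\langle H\rangle/(z)
\]
is an $H$-module algebra. Set
\[
\ba M:=R\ot_AM .
\]
This is the cokernel of the $H$-linear map $R\ot A\ot M\to R\ot M$,
$r\ot a\ot m\mapsto ra\ot m-r\ot am$, so it inherits from $R\ot M$ the
structure of an $R\#H$-module. In particular it is a $B$-module. The map
$M\to\ba M$, $m\mapsto1\ot m$, is $B$-linear and natural in $M$. Let
$\tp M$ be its cokernel.

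\paragraph{Acyclicity.}
Consider the maps
\[
\ba M\xrightarrow{\ y\,\mapsto\,\Lambda\ot y\ }H\ot\ba M
\xrightarrow{\ h\ot y\,\mapsto\,[h]y\ }\ba M .
\]
The first is $H$-linear because $\Lambda$ is a left integral. The second is
$H$-linear because $h\mapsto[h]$ and the action of $R$ are. Their composite
is the identity, since $[\Lambda]=1$ in $R$. By Lemma \ref{lemma-free},
$\ba M$ is projective over $H$.

\paragraph{Filtration.}
Extend $\Lambda$ to a basis $\Lambda,u_1,\dots,u_t$ of $H$, and let $U$ be
the span of the $u_i$. The algebra $A\langle H\rangle$ is $A$ with the free
variables $[\Lambda],[u_1],\dots,[u_t]$ adjoined. Setting the first
variable equal to $1$ leaves $A$ with the others freely adjoined. Hence
$R=\bigoplus_n(A\ot U)^{\ot n}\ot A$ as an $A$-bimodule, and
\begin{equation}\label{eq-words}
\ba M=\bigoplus_{n\geq0}(A\ot U)^{\ot n}\ot M
\end{equation}
as an $A$-module. The summand with $n=0$ is $M$, so $M\to\ba M$ is
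injective and split over $A$.

Let $G_n\subset\ba M$ be spanned by the elements $w\ot m$, where $w$ is a
word with at most $n$ brackets $[h]$, $h\in H$. Neither $A$ nor $H$ creates
brackets, so $G_n$ is a $B$-submodule. Since $[\Lambda]=1$, it is the sum
of the terms of \eqref{eq-words} with index at most $n$. For $n\geq1$, the
$B$-linear map
\begin{align*}
(A\ot H)^{\ot n}\ot M&\lra G_n/G_{n-1},\\
a_0\ot h_1\ot\cdots\ot a_{n-1}\ot h_n\ot m&\longmapsto
a_0[h_1]\cdots a_{n-1}[h_n]\ot m,
\end{align*}
vanishes whenever some $h_i$ equals $\Lambda$. It thus induces a $B$-linear
map
\[
(A\ot\Hb)^{\ot n}\ot M\lra G_n/G_{n-1},
\]
which is bijective by \eqref{eq-words}, because $U\to\Hb$ is bijective. Its
source has the form $A\ot V$. The submodules $F_r=G_{r+1}/G_0$ therefore
show that $\tp M=\ba M/G_0$ has property~(P).

\paragraph{Gradings.}
If $H$ is graded, choose $\Lambda$ and the $u_i$ homogeneous, and give
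$[h]$ the degree $\deg h-\deg\Lambda$. In other words, replace the module
$H$ above by $H\ot L$, where $L$ is the one dimensional trivial module of
degree $-\deg\Lambda$. Then $z$ and all the maps above are homogeneous of
degree zero, and $H\ot L\ot\ba M$ is graded free by Lemma \ref{lemma-free}.
For a Hopf superalgebra, give $L$ the parity of $\Lambda$ as well. None of
our maps permutes tensor factors, so signs occur only in the definition of
the diagonal action. This completes the proof of the theorem.
\hfill$\square$

\subsection{Examples}

We end by describing $R$ for the three running examples of \cite{Qi}. The
adjoined variables commute neither with each other nor with $A$.

\begin{itemize}
\item For the Hopf superalgebra $H=\Bbbk[d]/(d^2)$ with $\deg d=1$, we have
$\Lambda=d$. Then $R=A\langle x\rangle$, where $x=[1]$ has degree $-1$ and
$dx=[d]=1$. This is Drinfeld's form of the augmented bar complex.

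\item Let $H$ be the Taft algebra, with $K^n=1$, $d^n=0$ and $Kd=\zeta dK$
for a primitive $n$-th root of unity $\zeta$. The construction adjoins
$n^2-1$ variables, but fewer will do: the proof is unchanged if the
brackets are filled from any direct summand of the left module $H$ that
contains $\Lambda$. Take the summand $He$, where $e\in\Bbbk[K]$ is the
nonzero idempotent with $Ke=\zeta e$, and $\Lambda=d^{n-1}e$. With
$x_i=[d^ie]$ this gives the $n$-DG algebra
\[
A\langle x_0,\dots,x_{n-2}\rangle,\qquad K\cdot x_i=\zeta^{i+1}x_i,\qquad
d\colon x_0\mapsto x_1\mapsto\cdots\mapsto x_{n-2}\mapsto1 .
\]

\item For $H=\Bbbk[\partial]/(\partial^p)$ in characteristic $p$, we have
$\Lambda=\partial^{p-1}$. With $x_i=[\partial^i]$,
\[
R=A\langle x_0,\dots,x_{p-2}\rangle,\qquad
\partial\colon x_0\mapsto x_1\mapsto\cdots\mapsto x_{p-2}\mapsto1 .
\]
Together with the Leibniz rule, this determines the $p$-differential on
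$\ba M$ for every $p$-DG module $M$.
\end{itemize}

\end{document}
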